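\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\Loc{\mathbf{Loc}}
\def\Ch{\mathbf{Ch}}
\def\TT{\mathbf{T}}
\def\AQFT{\mathbf{AQFT}}
\def\tPFA{\mathbf{tPFA}}
\def\HK{\mathsf{HK}}
\def\CG{\mathsf{CG}}
\def\OO{\mathcal{O}}
\def\tP{\mathsf{t}\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\LL{\mathcal{L}}
\def\A{\mathfrak{A}}
\def\B{\mathfrak{B}}
\def\F{\mathfrak{F}}
\def\G{\mathfrak{G}}
\def\rc{\mathrm{rc}}
\def\id{\mathrm{id}}
\def\pr{\mathrm{pr}}
\newcommand\und[1]{\underline{#1}}

\title{A short proof of the spacetime-wise reduction theorem\\ for AQFTs and prefactorization algebras}
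\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Benini, Carmona, Grant-Stuart and Schenkel proved that the homotopical comparison between algebraic quantum field theories and time-orderable prefactorization algebras is a Quillen equivalence as soon as it is one on each individual spacetime. We give a short proof of this theorem, in which two explicit constructions replace their homotopy limits of semi-model categories. We also show that the $1$-categorical equivalence stated in the same paper is false in spacetime dimension $m\geq 2$, and we prove it directly for a class of theories containing the additive ones. The counterexample also shows that, with the original definitions, the hypothesis of the reduction theorem fails for $m\geq 2$. This answers their open problem in the negative.
\end{abstract}

\paragraph*{Keywords:} algebraic quantum field theory, prefactorization algebras, time-slice axiom, operads, Quillen equivalences

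\paragraph*{MSC 2020:} 81Txx, 18Nxx, 53C50

\tableofcontents

\section{Introduction and summary}
The observables of a quantum field theory on Lorentzian spacetimes can be organized in more than one way. An \textit{algebraic quantum field theory (AQFT)} \cite{HK,BFV} attaches an associative algebra to each spacetime. A \textit{prefactorization algebra} \cite{CG} only multiplies observables that are localized in disjoint regions. One expects the two descriptions to agree when the time-slice axiom holds, because observables can then be moved apart in time before they are multiplied.

Gwilliam and Rejzner \cite{GR} confirmed this expectation for free fields. Benini, Perin and Schenkel \cite{BPS} introduced \textit{time-orderable prefactorization algebras (tPFAs)} and proved a model-independent equivalence for additive theories with values in a $1$-category. Gauge theories require cochain complexes as values, and this case was taken up by Benini, Carmona, Grant-Stuart and Schenkel \cite{BCGS}. In place of additivity, they restrict to the category $\Loc^\rc$ of embeddings that are Cauchy or relatively compact. Their main result is the \textit{reduction theorem} \cite[Theorem 4.20]{BCGS}: For theories satisfying the homotopy time-slice axiom, the comparison functor is a Quillen equivalence if its analogue on every fixed spacetime is one.

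The proof in \cite{BCGS}, which is the only one we know of, builds on \cite{BGS,Barwick}. It constructs a semi-model structure on compatible families of theories, localizes it, proves that the outcome is invariant under componentwise Quillen equivalences, and compares it with the category of global theories. Whether the hypothesis of the theorem holds is the subject of \cite[Open Problem 5.6]{BCGS}, and the equivalence is still listed as open in \cite{ACP}.

Our purpose is to prove the reduction theorem without forming any category of families. Write $\Phi^\ast$ for the comparison functor and $\Phi_!$ for its left adjoint. The argument has two ingredients:
\begin{enumerate}
\item Restriction to a spacetime $M$ has a \textit{right} adjoint, given by a product over all embeddings into $M$. It follows that restriction preserves cofibrant objects and commutes with $\Phi_!$.
\item Every AQFT $\A$ on $M$ maps to a net of subalgebras of $\A(M)$ which satisfies the time-slice axiom and has the same value at $M$. It follows that enforcing the homotopy time-slice axiom cannot kill any cohomology class of $\A(M)$.
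\end{enumerate}
The obstacle to a direct proof is that the derived unit involves a fibrant replacement, which has no evident reason to commute with restriction. The second ingredient removes this replacement, and the first one then lets us test the ordinary unit one spacetime at a time.

The paper \cite{BCGS} also states an unconditional equivalence over $\Loc^\rc$ for $1$-categorical targets \cite[Theorem 3.4]{BCGS}. We cannot reprove this statement, because it is false in dimension $m\geq 2$: Over $\Loc^\rc$, a tPFA can carry an additional product for two regions that touch. The same example violates the hypothesis of the reduction theorem for $m\geq 2$. Our proof of the reduction theorem makes no use of this failure. It works in every dimension, over the full spacetime category $\Loc$, and for one theory at a time, see Remark \ref{rem:scope}.

The paper is organized as follows. Section \ref{sec:prelim} fixes the setting. Section \ref{sec:reduction} proves the reduction theorem (Theorem \ref{theo:main}) and does not depend on anything that comes after it. In Section \ref{sec:1cat} we determine the image of the $1$-categorical comparison functor and prove a corrected equivalence (Theorem \ref{theo:1cat}). Section \ref{sec:counter} presents the counterexample (Theorem \ref{theo:counter}). Appendix \ref{app:geometry} contains the two geometric lemmas used in these last two sections.

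\section{\label{sec:prelim}Preliminaries}
We use the definitions of \cite{BCGS}. For the standard facts of causality theory quoted below, see \cite{ONeill,Minguzzi}.

\subsection{Spacetimes and regions}
Fix $m\geq 1$. The objects of $\Loc$ are the oriented and time-oriented globally hyperbolic Lorentzian $m$-manifolds. Its morphisms are the isometric embeddings that preserve both orientations and have open, causally convex image. We take the underlying manifolds to be submanifolds of $\mathbb{R}^{2m+1}$, so that $\Loc$ is small and causally convex open subsets of objects are again objects.

For $S\subseteq N$ we write $J_N(S):=J_N^+(S)\cup J_N^-(S)$. Two subsets are \textit{causally disjoint}, written $S_1\perp S_2$, if $J_N(S_1)\cap S_2=\varnothing$. This relation is symmetric. Two morphisms to $N$ are causally disjoint if their images are.

\begin{defi}
A morphism $f:M\to N$ is \textit{Cauchy} if $f(M)$ contains a Cauchy surface of $N$, and \textit{relatively compact} if $f(M)$ has compact closure in $N$. The morphisms with at least one of these properties form the subcategory $\Loc^\rc\subseteq\Loc$. A \textit{region} of $M$ is a causally convex open subset $U$ whose inclusion $\iota_U:U\to M$ lies in $\Loc^\rc$.

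A tuple $\und f=(f_i:M_i\to N)_{i=1}^n$, with $n\geq 0$, is \textit{time-ordered} if $J^+_N(f_i(M_i))\cap f_j(M_j)=\varnothing$ whenever $i<j$. It is \textit{time-orderable} if one of its permutations is time-ordered.
\end{defi}

\begin{lem}\label{lem:causal}
Let $N\in\Loc$.
\begin{itemize}
\item[(a)] An inclusion $U\subseteq V$ of causally convex open subsets of $N$ is Cauchy if and only if every inextendible timelike curve of $N$ that meets $V$ also meets $U$. In this case $J_N(U)=J_N(V)$.
\item[(b)] If $U_1\perp U_2$ and $J_N(V_i)\subseteq J_N(U_i)$ for $i=1,2$, then $V_1\perp V_2$.
\end{itemize}
\end{lem}
\begin{proof}
(a) By causal convexity, the inextendible timelike curves of $V$ are the non-empty intersections of $V$ with those of $N$, and likewise for $U$. So the condition is necessary, and if it holds then every Cauchy surface of $U$ is one of $V$. Since $V$ is open we have $J^\pm_N(V)=I^\pm_N(V)$. Each point of $J_N(V)$ thus lies on an inextendible timelike curve that meets $V$, and hence $U$.

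(b) From $J_N(V_1)\subseteq J_N(U_1)$ we get $V_1\perp U_2$. Use the symmetry of $\perp$ and repeat.
\end{proof}

It follows from (a) that a composite $gf$ is Cauchy if and only if both $f$ and $g$ are. From now on, morphisms of spacetimes are understood to lie in $\Loc^\rc$.

\subsection{AQFTs, tPFAs and the comparison functor}
Let $\TT$ be a bicomplete closed symmetric monoidal category. We consider two operads whose colors are the spacetimes.
\begin{itemize}
\item An operation $(M_1,\dots,M_n)\to N$ of the \textit{AQFT operad} $\OO$ is a tuple of morphisms $f_i:M_i\to N$ together with a linear order of the indices, taken up to exchanging neighbors $i,j$ with $f_i\perp f_j$.
\item An operation of the \textit{tPFA operad} $\tP$ is a time-orderable tuple of morphisms.
\end{itemize}
Operations are composed by composing morphisms and, in $\OO$, substituting linear orders. The categories of $\TT$-valued algebras are denoted by $\AQFT$ and $\tPFA$. By \cite{BSW}, an $\OO$-algebra is the same as a functor $\A$ from $\Loc^\rc$ to unital associative algebras in $\TT$ which satisfies \textit{Einstein causality}, i.e.\ $\A(f_1)$ and $\A(f_2)$ commute whenever $f_1\perp f_2$.

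For $\Q\in\{\OO,\tP\}$ and a spacetime $M$, the suboperad $\Q_M\subseteq\Q$ consists of the regions of $M$ and of those operations whose underlying morphisms are inclusions. The algebras over $\OO_M$ and $\tP_M$ form the categories $\HK(M)$ and $\CG(M)$, respectively. The objects of $\HK(M)$ are again algebra-valued functors satisfying Einstein causality. We denote restriction to $\Q_M$ by $(-)|_M$.

Equipping a time-orderable tuple with any of its time-orderings defines a multifunctor $\Phi:\tP\to\OO$ \cite[Remark 5.2]{BPS}, which restricts to $\Phi_M:\tP_M\to\OO_M$. Pullback and operadic left Kan extension give adjunctions
\begin{equation}\label{eqn:adj}
\Phi_!:\tPFA\rightleftarrows\AQFT:\Phi^\ast\quad,\qquad
\Phi_{M!}:\CG(M)\rightleftarrows\HK(M):\Phi_M^\ast\quad.
\end{equation}
The right adjoints do not change the underlying $\TT$-valued functors. On a time-ordered tuple they are given by
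\begin{equation}\label{eqn:pullback}
(\Phi^\ast\A)(f_1,\dots,f_n)\,=\,\mu^{(n)}\circ\big(\A(f_1)\otimes\cdots\otimes\A(f_n)\big)\quad,
\end{equation}
where $\mu^{(n)}$ is the $n$-fold multiplication of $\A(N)$.

\section{\label{sec:reduction}The homotopical reduction theorem}
In this section $\TT=\Ch_R$ is the category of cochain complexes over a commutative algebra $R$ over a field of characteristic zero. A morphism of theories is called a \textit{quasi-isomorphism} if all its components are. A theory satisfies the \textit{homotopy time-slice axiom} if it sends Cauchy morphisms to quasi-isomorphisms.

\subsection{Semi-model structures}
We recall the structures in terms of which the theorem is stated. Let $\mathbf{C}$ be one of the four categories in \eqref{eqn:adj}.
\begin{itemize}
\item[(S1)] $\mathbf{C}$ has a \textit{projective} model structure, whose weak equivalences are the quasi-isomorphisms and whose fibrations are the componentwise surjections \cite{Hinich}.
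\item[(S2)] It has a left Bousfield localization $\LL\mathbf{C}$ with the same cofibrations, whose fibrant objects are the theories satisfying the homotopy time-slice axiom, see \cite{BW} and \cite{Carmona}. We call its weak equivalences \textit{local equivalences}. They include the quasi-isomorphisms and satisfy two-out-of-three. $\LL\mathbf{C}$ is a semi-model category \cite[Definition 2.1]{BW}. In particular, a morphism with cofibrant source factors as an acyclic cofibration followed by a fibration, and acyclic cofibrations with cofibrant source lift against fibrations.
\item[(S3)] A local equivalence between fibrant objects of $\LL\mathbf{C}$ is a quasi-isomorphism \cite[Theorem 3.2.13]{Hirschhorn}.
\end{itemize}
Unless stated otherwise, the words fibrant, fibration and acyclic refer to $\LL\mathbf{C}$.

Since $\Phi^\ast$ and $\Phi_M^\ast$ do not change underlying functors, they are right Quillen for the projective structures and preserve the homotopy time-slice axiom. Hence \eqref{eqn:adj} are also Quillen adjunctions between the localizations. Recall that a Quillen adjunction is a \textit{Quillen equivalence} if, for cofibrant $\F$ and fibrant $\A$, a morphism $g:\F\to\Phi^\ast\A$ is a local equivalence exactly when its adjunct $g^\flat:\Phi_!\F\to\A$ is one. We write $\eta$ for the units of \eqref{eqn:adj}.

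\subsection{Restriction to a spacetime}
The construction in the next proof is the usual formula for a right Kan extension along the projection from a slice category. Right adjoints to restriction functors between operad algebras are studied in general by Drummond-Cole and Hackney \cite{DH}.

\begin{lem}\label{lem:restriction}
Let $M$ be a spacetime and $\F\in\tPFA$.
\begin{itemize}
\item[(a)] If $\F$ is cofibrant, then so is $\F|_M$.
\item[(b)] There is an isomorphism $(\Phi_!\F)|_M\cong\Phi_{M!}(\F|_M)$ which identifies $\eta_\F|_M$ with $\eta_{\F|_M}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\Q\in\{\OO,\tP\}$. Every morphism $u:U\to M$ corestricts to an isomorphism $\bar u:U\to u(U)$ onto a region of $M$. Given an operation $\psi:(U_1,\dots,U_n)\to V$ of $\Q$ with underlying tuple $\und f$, and a morphism $v:V\to M$, we put $u_i:=vf_i$ and
\begin{equation}
\psi^v\,:=\,\bar v\circ\psi\circ\big(\bar u_1^{-1},\dots,\bar u_n^{-1}\big)\,:\,\big(u_1(U_1),\dots,u_n(U_n)\big)\longrightarrow v(V)\quad.
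\end{equation}
The underlying morphisms of $\psi^v$ are inclusions, so $\psi^v$ belongs to $\Q_M$. This conjugation respects identities, permutations and $\Phi$, and it satisfies $(\psi\circ(\varphi_i)_i)^v=\psi^v\circ(\varphi_i^{u_i})_i$. Hence every $\Q_M$-algebra $\B$ defines a $\Q$-algebra $E\B$ by
\begin{equation}
(E\B)(U)\,:=\prod_{u:U\to M}\B\big(u(U)\big)\quad,\qquad
\pr_v\circ(E\B)(\psi)\,:=\,\B(\psi^v)\circ\bigotimes_{i}\pr_{u_i}\quad,
\end{equation}
and we have $\Phi^\ast E=E\,\Phi_M^\ast$.

We claim that $E$ is right adjoint to $(-)|_M$. For a $\Q$-algebra $\G$, a morphism $\xi:\G\to E\B$ is a family of cochain maps $\xi_u:\G(U)\to\B(u(U))$ such that
\begin{equation}\label{eqn:xi}
\xi_v\circ\G(\psi)\,=\,\B(\psi^v)\circ\bigotimes_i\xi_{u_i}\qquad\text{for all }\psi\text{ and }v\quad.
\end{equation}
Put $\zeta_U:=\xi_{\iota_U}$ for each region $U$ of $M$. For $\psi=\bar u$ and $v=\iota_{u(U)}$, equation \eqref{eqn:xi} reads $\xi_u=\zeta_{u(U)}\circ\G(\bar u)$, so $\zeta$ determines $\xi$. Conversely, if $\xi$ is defined by this formula from an arbitrary family $\zeta$, then \eqref{eqn:xi} is equivalent to
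\begin{equation}
\zeta_{v(V)}\circ\G(\psi^v)\,=\,\B(\psi^v)\circ\bigotimes_i\zeta_{u_i(U_i)}\quad.
\end{equation}
Every operation of $\Q_M$ has the form $\psi^v$, so this says that $\zeta$ is a morphism $\G|_M\to\B$. The claim follows.

Products of cochain complexes preserve surjections and quasi-isomorphisms. Thus $E$ is right Quillen for the projective structures, and its left adjoint preserves cofibrant objects. This proves (a). For $\B\in\HK(M)$ we have bijections
\begin{equation}
\mathrm{Hom}\big((\Phi_!\F)|_M,\B\big)\cong\mathrm{Hom}\big(\Phi_!\F,E\B\big)\cong\mathrm{Hom}\big(\F,E\,\Phi_M^\ast\B\big)\cong\mathrm{Hom}\big(\F|_M,\Phi_M^\ast\B\big)\,,
\end{equation}
whose composite is $\zeta\mapsto\Phi_M^\ast(\zeta)\circ\eta_\F|_M$. So $\eta_\F|_M$ has the universal property of the unit, which is (b).
\end{proof}

\subsection{Removing the fibrant replacement}
The next lemma uses the traditional picture of an AQFT as a net of subalgebras of one global algebra \cite{HK,BFV}. The construction need not respect quasi-isomorphisms. This does no harm, because it only serves to provide a retraction.

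\begin{lem}\label{lem:net}
For every $\A\in\HK(M)$ there is a morphism $\A\to\A^\sharp$ to a fibrant object whose component at $M$ is the identity of $\A(M)$.
\end{lem}
\begin{proof}
Let $\A^\sharp(U)\subseteq\A(M)$ be the unital dg-subalgebra generated by the images of $\A(V)\to\A(M)$, for all regions $V$ with $J_M(V)\subseteq J_M(U)$. These subalgebras increase with $U$. By Lemma \ref{lem:causal} (a), they do not change along Cauchy inclusions. If $U_1\perp U_2$, then the generators of $\A^\sharp(U_1)$ graded commute with those of $\A^\sharp(U_2)$, by Lemma \ref{lem:causal} (b) and Einstein causality of $\A$. So $\A^\sharp$ is a fibrant object of $\HK(M)$. Taking $V=U$ shows that $\A(U)\to\A(M)$ lands in $\A^\sharp(U)$, and these maps form the required morphism.
\end{proof}

\begin{propo}\label{prop:unit}
Suppose that $\Phi_M^\ast:\LL\HK(M)\to\LL\CG(M)$ is a right Quillen equivalence, and let $\G\in\CG(M)$ be cofibrant and fibrant. Then the component $\eta_M:\G(M)\to(\Phi_{M!}\G)(M)$ of the ordinary unit is a quasi-isomorphism.
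\end{propo}
\begin{proof}
The object $\A:=\Phi_{M!}\G$ is cofibrant. Factor $\A\to\A^\sharp$ as an acyclic cofibration $j:\A\to\widehat\A$ followed by a fibration $p:\widehat\A\to\A^\sharp$. Then $\widehat\A$ is fibrant. By hypothesis, the adjunct $\G\to\Phi_M^\ast\widehat\A$ of $j$ is a local equivalence, hence a quasi-isomorphism by (S3). Evaluating at $M$ gives
\begin{equation}
\G(M)\xrightarrow{~\eta_M~}\A(M)\xrightarrow{~j_M~}\widehat\A(M)\xrightarrow{~p_M~}\A(M)\quad,
\end{equation}
where $j_M\eta_M$ is a quasi-isomorphism and $p_Mj_M=\id$. The first fact makes $j_M$ surjective on cohomology and the second makes it injective. So $j_M$ is a quasi-isomorphism, and then so is $\eta_M$.
\end{proof}

\subsection{Main result}
\begin{theo}[{\cite[Theorem 4.20]{BCGS}}]\label{theo:main}
If $\Phi_M^\ast:\LL\HK(M)\to\LL\CG(M)$ is a right Quillen equivalence for every spacetime $M$, then so is $\Phi^\ast:\LL\AQFT\to\LL\tPFA$.
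\end{theo}
\begin{proof}
Let $\F\in\tPFA$ be cofibrant, let $\A\in\AQFT$ be fibrant and let $g:\F\to\Phi^\ast\A$ be a morphism. We have to show that $g$ is a local equivalence if and only if $g^\flat$ is one.

We may assume that $\F$ is also fibrant. Indeed, choose an acyclic cofibration $i:\F\to\F'$ with $\F'$ fibrant. As $\Phi^\ast\A$ is fibrant, we can write $g=h\circ i$, and then $g^\flat=h^\flat\circ\Phi_!(i)$. Both $i$ and $\Phi_!(i)$ are local equivalences, so it suffices to treat $h$.

Each $\F|_M$ is now fibrant, and it is cofibrant by Lemma \ref{lem:restriction} (a). By Proposition \ref{prop:unit} and Lemma \ref{lem:restriction} (b), the component at $M$ of $\eta_\F:\F\to\Phi^\ast\Phi_!\F$ is a quasi-isomorphism. Since $M$ is arbitrary, $\eta_\F$ is a quasi-isomorphism. In particular, $\Phi_!\F$ inherits the homotopy time-slice axiom from $\F$, i.e.\ it is fibrant.

The identity $g=\Phi^\ast(g^\flat)\circ\eta_\F$ shows that $g$ is a quasi-isomorphism if and only if $g^\flat$ is one. Both are morphisms between fibrant objects, so (S3) completes the proof.
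\end{proof}

\begin{rem}\label{rem:scope}
The only property of $\Loc^\rc$ that we have used is that it is a subcategory of $\Loc$ containing all Cauchy morphisms. The theorem therefore holds over every such subcategory, including $\Loc$ itself. Moreover, the hypothesis entered only through the derived unit at $\F|_M$. So we have also proved a statement about individual theories: If $\F$ is cofibrant and fibrant, and the derived unit at each $\F|_M$ is a local equivalence, then $\Phi_!\F$ satisfies the homotopy time-slice axiom and $\F\to\Phi^\ast\Phi_!\F$ is a quasi-isomorphism.
\end{rem}

\section{\label{sec:1cat}A corrected 1-categorical equivalence theorem}
Let $\TT$ again be any bicomplete closed symmetric monoidal category. We write $\AQFT^W$ and $\tPFA^W$ for the full subcategories of theories satisfying the \textit{time-slice axiom}, i.e.\ sending Cauchy morphisms to isomorphisms. The multiplication defined below, and the idea of separating time-ordered regions by a Cauchy surface, come from \cite{GR,BPS}. We shorten the verifications by deriving all of them from a single identity.

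A \textit{slicing} of $N$ is a pair of regions $(V_1,V_2)$ whose inclusions are Cauchy and form a time-ordered pair. For $\F\in\tPFA^W$ we define
\begin{equation}\label{eqn:mu}
\mu_N\,:=\,\F(\iota_{V_1},\iota_{V_2})\circ\big(\F(\iota_{V_1})\otimes\F(\iota_{V_2})\big)^{-1}\,:\,\F(N)\otimes\F(N)\longrightarrow\F(N)\quad.
\end{equation}
By the composition law of $\F$, this map is unchanged if the slicing is replaced by a componentwise larger one. By Lemma \ref{lem:slicing}, slicings exist and they all give the same $\mu_N$. We call $\F$ \textit{multiplicative} if
\begin{equation}\label{eqn:split}
\F(f_1,\dots,f_n)\,=\,\mu_N\circ\big(\F(f_1,\dots,f_k)\otimes\F(f_{k+1},\dots,f_n)\big)
\end{equation}
for every $N$, every time-ordered tuple $\und f$ with target $N$, and all $0\leq k\leq n$.

\begin{propo}\label{prop:image}
The functor $\Phi^\ast$ is an isomorphism from $\AQFT^W$ onto the full subcategory of multiplicative objects of $\tPFA^W$.
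\end{propo}
\begin{proof}
If $\F=\Phi^\ast\A$, then by \eqref{eqn:pullback} the map $\mu_N$ is the multiplication of $\A(N)$, the empty tuple gives its unit, and \eqref{eqn:split} holds. In particular, $\F$ determines $\A$. Morphisms of tPFAs preserve units and the maps \eqref{eqn:mu}, so $\Phi^\ast$ is fully faithful.

Conversely, let $\F$ be multiplicative. We apply \eqref{eqn:split} to four kinds of tuples.
\begin{itemize}
\item The tuple $(\id_N)$, with $k=0,1$, shows that the empty tuple provides a unit for $\mu_N$.
\item Take a time-ordered triple of Cauchy inclusions, e.g.\ of the preimages of $(1,\infty)$, $(0,1)$ and $(-\infty,0)$ under a Cauchy time function. Splitting it in the two possible ways and cancelling isomorphisms shows that $\mu_N$ is associative.
\item For $g:M\to N$ and a slicing $(V_1,V_2)$ of $M$, the pair $(g\iota_{V_1},g\iota_{V_2})$ gives $\F(g)\circ\mu_M=\mu_N\circ(\F(g)\otimes\F(g))$. Units are preserved by the composition law.
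\item If $f_1\perp f_2$, then both $(f_1,f_2)$ and $(f_2,f_1)$ are time-ordered. Permutation equivariance of $\F$ then gives Einstein causality.
\end{itemize}
We obtain an object $\A\in\AQFT^W$. Induction on $n$ in \eqref{eqn:split} shows that $\Phi^\ast\A$ and $\F$ agree on time-ordered tuples. By equivariance they agree on all tuples.
\end{proof}

We call a theory $\F$ of either kind \textit{locally generated} if, for every $M$, the maps $\F(U)\to\F(M)$ from the relatively compact regions $U$ of $M$ are jointly epimorphic in $\TT$. This holds for \textit{additive} theories, where these maps form a colimit cocone.

\begin{theo}\label{theo:1cat}
The functor $\Phi^\ast:\AQFT^W\to\tPFA^W$ restricts to an isomorphism between the full subcategories of locally generated theories.
\end{theo}
\begin{proof}
Local generation depends only on the underlying functor. By Proposition \ref{prop:image}, it suffices to prove \eqref{eqn:split} for locally generated $\F\in\tPFA^W$. Since $\TT$ is closed, tensor products of jointly epimorphic families are jointly epimorphic. We may therefore replace each $f_i:M_i\to N$ by its restriction $g_i$ to a relatively compact region $U_i$ of $M_i$.

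The compact sets $K_1:=\bigcup_{i\leq k}f_i(\overline{U_i})$ and $K_2:=\bigcup_{i>k}f_i(\overline{U_i})$ satisfy $J_N^+(K_1)\cap K_2=\varnothing$. Lemma \ref{lem:slicing} (a) gives a slicing with $K_1\subseteq V_1$ and $K_2\subseteq V_2$. Then $g_i$ corestricts to a relatively compact morphism $g_i'$, with target $V_1$ for $i\leq k$ and $V_2$ for $i>k$. In $\tP$ we have
\begin{equation}
(g_1,\dots,g_n)\,=\,(\iota_{V_1},\iota_{V_2})\circ\big((g_1',\dots,g_k'),(g_{k+1}',\dots,g_n')\big)\quad.
\end{equation}
Applying $\F$ and using \eqref{eqn:mu} gives \eqref{eqn:split} for $(g_1,\dots,g_n)$.
\end{proof}

\begin{rem}
This section applies without change over $\Loc$. Restricting to additive theories then recovers \cite[Theorem 5.1]{BPS}.
\end{rem}

\section{\label{sec:counter}A counterexample to the unrestricted equivalence}
We now show that local generation cannot be omitted from Theorem \ref{theo:1cat}. Put $\chi(f):=1$ if $f$ is Cauchy, and $\chi(f):=0$ otherwise. For a time-orderable pair, put $c(f_1,f_2):=1$ if the two images are causally disjoint and their closures intersect, and $c(f_1,f_2):=0$ otherwise. The function $c$ is symmetric. By Lemmas \ref{lem:causal} and \ref{lem:touch}, we have
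\begin{subequations}\label{eqn:rules}
\begin{align}
\chi(gf)\,&=\,\chi(g)\,\chi(f)\quad,\label{eqn:rule0}\\
c(gf_1,gf_2)\,&=\,c(f_1,f_2)\quad,\label{eqn:rule1}\\
c(f_1g_1,f_2g_2)\,&=\,c(f_1,f_2)\,\chi(g_1)\,\chi(g_2)\quad,\label{eqn:rule2}
\end{align}
\end{subequations}
for all time-orderable pairs $(f_1,f_2)$ and all composable morphisms of $\Loc^\rc$.

Let $R\neq 0$ be as in Section \ref{sec:reduction}, e.g.\ $R=\mathbb{C}$. For every $M$, let $\F(M)$ be the free $R$-module with basis $1,x,y$. For a time-orderable tuple $\und f$ and basis vectors $a_1,\dots,a_n$, define
\begin{equation}\label{eqn:example}
\F(\und f)(a_1\otimes\cdots\otimes a_n)\,:=\,
\begin{cases}
1 & \text{if all entries are }1,\\
\chi(f_i)\,x & \text{if }a_i=x\text{ and all other entries are }1,\\
y & \text{if }a_i=y\text{ and all other entries are }1,\\
c(f_i,f_j)\,y & \text{if }a_i=a_j=x,\ i\neq j,\text{ and all other entries are }1,\\
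0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}
Formula \eqref{eqn:example} defines a tPFA satisfying the time-slice axiom.
\end{lem}
\begin{proof}
Cauchy morphisms, including the identities, act as the identity map. Equivariance follows from the symmetry of $c$. To check the composition law, give $1,x,y$ the weights $0,1,2$. All maps \eqref{eqn:example} preserve total weight, so both sides of the law vanish in weight $\geq 3$. The law is evident if all entries are $1$, or if a single $y$ is the only other entry. For a single $x$ it is \eqref{eqn:rule0}. For two entries $x$, it is \eqref{eqn:rule1} if they enter the same inner operation and \eqref{eqn:rule2} if they enter different ones.
\end{proof}

\begin{theo}\label{theo:counter}
Let $m\geq 2$ and let $M$ be Minkowski spacetime.
\begin{itemize}
\item[(a)] With $\TT$ the category of $R$-modules, $\F$ is not in the essential image of $\Phi^\ast$, and $\F|_M$ is not in the essential image of $\Phi_M^\ast$.
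\item[(b)] With $\TT=\Ch_R$, neither $\Phi^\ast:\LL\AQFT\to\LL\tPFA$ nor $\Phi_M^\ast:\LL\HK(M)\to\LL\CG(M)$ is a right Quillen equivalence. This remains true after precomposing with any right Quillen functor.
\end{itemize}
\end{theo}
\begin{proof}
(a) Choose a unit vector $\mathbf{e}\in\mathbb{R}^{m-1}$ and consider the diamonds
\begin{equation}
U_\pm\,:=\,\big\{(t,\mathbf{r})\,:\,|t|+|\mathbf{r}\mp\mathbf{e}|<1\big\}\,\subseteq\,M\quad.
\end{equation}
Their inclusions $\iota_\pm$ are relatively compact and not Cauchy. They are causally disjoint, because $|\mathbf{r}_+-\mathbf{r}_-|>|t_+|+|t_-|$ for $(t_\pm,\mathbf{r}_\pm)\in U_\pm$. Both closures contain the origin. Hence
\begin{equation}
\F(\iota_+)(x)\,=\,0\qquad\text{but}\qquad\F(\iota_+,\iota_-)(x\otimes x)\,=\,y\,\neq\,0\quad.
\end{equation}
This is incompatible with \eqref{eqn:pullback}.

(b) Place $\F$ in degree $0$ and choose a quasi-isomorphism $\F'\to\F$ with $\F'$ cofibrant. Then $\F'$ is also fibrant. If $\Phi^\ast$, or its composite with a right Quillen functor, were a Quillen equivalence, the derived unit would be a local equivalence $\F'\to\Phi^\ast\A$ with $\A$ fibrant. By (S3) this would be a quasi-isomorphism. Applying the lax symmetric monoidal functor $H^0$ would give $\F\cong\Phi^\ast(H^0\A)$, contradicting (a). The argument for $\F|_M$ is the same.
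\end{proof}

\begin{rem}
Part (a) contradicts \cite[Theorems 3.3 and 3.4]{BCGS}. Part (b) answers \cite[Open Problem 5.6]{BCGS} negatively for $m\geq 2$, and it says nothing about $m=1$. The proof of \cite[Theorem 3.3]{BCGS} refers to \cite{BPS} for the verification that its two functors are mutually inverse, and this step does not carry over to $\Loc^\rc$. No slicing of $M$ contains $U_+$ and $U_-$ as relatively compact subsets of its two members, since both members would then contain the origin. Our example is not additive, so it leaves open the homotopical comparison of additive theories.
\end{rem}

\appendix

\section{\label{app:geometry}Two lemmas from Lorentzian geometry}
We use three standard properties of a globally hyperbolic spacetime $N$ \cite{ONeill,Minguzzi}. The sets $J^\pm_N(K)$ are closed for compact $K$. The sets $I^+_N(a)\cap I^-_N(b)$ form a basis of the topology. Finally, by Geroch's theorem, there is a \textit{Cauchy time function}, i.e.\ a continuous map $\tau:N\to\mathbb{R}$ which increases strictly along future-directed causal curves and for which every $\tau^{-1}(t)$ is a Cauchy surface.

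\begin{lem}\label{lem:slicing}
Let $N$ be a spacetime.
\begin{itemize}
\item[(a)] If $K_1,K_2\subseteq N$ are compact, possibly empty, and $J^+_N(K_1)\cap K_2=\varnothing$, then there is a slicing $(V_1,V_2)$ with $K_1\subseteq V_1$ and $K_2\subseteq V_2$.
\item[(b)] Any two slicings of $N$ are joined by a zig-zag of componentwise inclusions of slicings.
\end{itemize}
\end{lem}
\begin{proof}
(a) Choose a compact neighborhood $K$ of $K_1$ that misses the closed set $J^-_N(K_2)$, and $a>0$ such that $|\tau|<a$ on $K\cup K_2$. The set $C:=J^+_N(K)\cup\{\tau\geq a\}$ is closed and satisfies $J^+_N(C)=C$. Put $V_1:=I^+_N(C)$ and $V_2:=N\setminus C$. These open sets are disjoint, with $J^+_N(V_1)=V_1$ and $J_N^-(V_2)=V_2$, so they are causally convex and time-ordered. They contain $K_1\cup\{\tau>a\}$ and $K_2\cup\{\tau<-a\}$, respectively, so they form the required slicing.

(b) This is a variant of an argument in \cite[Section 3]{BPS}. A slicing $(V_1,V_2)$ is contained in the slicing $(I^+_N(V_1),I^-_N(V_2))$. Given two slicings of the latter form, every inextendible timelike curve lies in both first components at late times and in both second components at early times. By Lemma \ref{lem:causal} (a), their componentwise intersection is again a slicing.
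\end{proof}

\begin{lem}\label{lem:touch}
The identities \eqref{eqn:rule1} and \eqref{eqn:rule2} hold.
\end{lem}
\begin{proof}
Let $V_1,V_2\subseteq N$ be the images of $f_1,f_2$. They are disjoint. We may assume that both are non-empty, since otherwise both sides of each identity vanish.

For \eqref{eqn:rule1}, note that $g$ preserves and reflects causal disjointness because its image is causally convex. So we may assume $V_1\perp V_2$. Then neither $f_i$ is Cauchy, since otherwise $J_N(V_i)=N$. Both closures $\overline{V_i}$ are therefore compact, which gives $\overline{g(V_i)}=g(\overline{V_i})$. The identity follows because $g$ is injective.

For \eqref{eqn:rule2}, let $U_i\subseteq V_i$ be the image of $f_ig_i$. If $g_1$ is not Cauchy, then it is relatively compact, so $\overline{U_1}\subseteq V_1$. Since $\overline{U_2}\subseteq N\setminus V_1$, both sides vanish. The same applies to $g_2$.

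Suppose now that both $g_i$ are Cauchy. By Lemma \ref{lem:causal}, we have $U_1\perp U_2$ if and only if $V_1\perp V_2$. Assume that this holds. By symmetry, it remains to show that every $p\in\overline{V_1}\cap\overline{V_2}$ lies in $\overline{U_1}$. First, $I^\pm_N(p)$ misses $V_1$. Indeed, for $q\in V_1\cap I^\pm_N(p)$ the neighborhood $I^\mp_N(q)$ of $p$ would meet $V_2$, contradicting $V_1\perp V_2$. Next, let $D=I_N^+(a)\cap I^-_N(b)$ be a basic neighborhood of $p$ and pick $q\in D\cap V_1$. An inextendible timelike curve through $a$, $q$ and $b$ meets $U_1$, by Lemma \ref{lem:causal} (a). Up to $a$ this curve lies in $I_N^-(p)$, and from $b$ onwards it lies in $I^+_N(p)$. It therefore meets $U_1$ inside $D$. Hence $p\in\overline{U_1}$.
\end{proof}

\end{document}
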